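\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\Pthree}{\mathbb P^3}
\newcommand{\Aone}{\mathbb A^1}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{ther}{Theorem}[section]
\newtheorem{prop}[ther]{Proposition}
\newtheorem{lem}[ther]{Lemma}
\newtheorem{cor}[ther]{Corollary}
\newtheorem{defn}[ther]{Definition}
\newtheorem{rmk}[ther]{Remark}
\newtheorem{ex}[ther]{Example}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\vskip .15in}

\title{A Short Proof that the Hilbert Schemes\\ of Degree Three Curves are Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nollet's connectedness theorem for the Hilbert
scheme $H(3,g)$ of locally Cohen-Macaulay space curves of degree three, valid
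for every genus and in every characteristic. Projection from a line turns a
curve into an algebra of rank three on $\Pone$ with two generators. Once the
generators are well chosen, a single degeneration takes the curve into a fixed
irreducible family of triple lines. No classification of curves or of
irreducible components is needed. The argument also recovers Nollet's curve
common to all the components.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Hartshorne \cite{HC} proved that any two subschemes of projective space with
the same Hilbert polynomial can be joined by a chain of flat families. For
space curves his chains pass through schemes with embedded or isolated points,
and one may ask whether these can be avoided. This is the connectedness problem
for the Hilbert scheme $H(d,g)$ of locally Cohen-Macaulay curves of degree $d$
and arithmetic genus $g$ in $\Pthree$; see \cite{HQ} for a survey.

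Nollet \cite[theorem 3.8]{N} proved that $H(3,g)$ is connected whenever it is
nonempty. He classifies triple lines using the theory of B\u anic\u a and
Forster \cite{BF}, finds the irreducible components of $H(3,g)$ with the help
of the work of Martin-Deschamps and Perrin on extremal curves \cite{MDP}, and
joins the components by explicit families. Nollet and Schlesinger \cite{NS}
later carried out the same program in degree four.

A different approach is due to Lella and Schlesinger \cite{LS}, who obtain
extremal curves as initial schemes for the weight $(d,2,1,1)$. Hartshorne,
Lella and Schlesinger \cite{HLS} used this weight to show that a curve
specializes to an extremal curve if it satisfies a certain condition on secant
lines. They rule out embedded points in the limit by placing the curve on a
monoid surface and analyzing its plane sections. To deduce Nollet's theorem
from theirs, one must still verify the secant condition for a general curve in
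every component.

Here we prove Nollet's theorem from first principles. The triple lines which
we use as targets are those of \cite[proposition 2.1]{N}, and our degeneration
is the case $d=3$ of the one in \cite{LS,HLS}. The description of triple covers
by algebras of rank three (see \cite{M}) and the use of Rees algebras to build
flat families are standard. The simplification comes from two observations.
First, if $1,x,y,y^2$ span the algebra of the curve as a module over
$\cO_{\Pone}$, then the whole degeneration is locally free over
$\Pone\times\Aone$, so embedded points cannot appear. Second, this spanning
condition can be arranged for {\it every} curve of degree three, by keeping the
algebra fixed and moving the sections $x,y$ in a vector space. Reduced and
nonreduced curves are treated alike, and the only cohomology required is that
of line bundles on $\Pone$.

Section one translates between curves and algebras. In section two we introduce
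the triple lines and construct the degeneration. In section three we arrange
the spanning condition and deduce the theorem.

The ground field $k$ is algebraically closed, of any characteristic, and
$x,y,z,w$ are coordinates on $\Pthree$. A {\it curve} is a closed subscheme of
$\Pthree$ of pure dimension one without embedded points, that is, a locally
Cohen-Macaulay curve. Points are closed points, and $\cO$ stands for
$\cO_{\Pone}$.

\section{Preliminaries}

In this section we view curves as triple covers of a line. Let
$X\subset\Pthree$ be the complement of the line $\{z=w=0\}$, and let
$\pi:X\to\Pone$ be the projection given by $(z:w)$. Then $\pi$ is affine,
$\cO_X(1)=\pi^*\cO(1)$, and
$$\pi_*\cO_X=\bigoplus_{i,j\geq 0}\cO(-i-j)\,x^iy^j .$$

A {\it cubic algebra} is a sheaf $\cA$ of commutative algebras with unit which
is locally free of rank three. When we say that sections of twists $\cA(n)$
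{\it span} $\cA$ (as a module) or {\it generate} $\cA$ (as an algebra), we
regard them locally as sections of $\cA$ by trivializing $\cO(1)$. The choice
of trivialization does not matter. By Nakayama's lemma, both properties can be
checked on the fibres $\cA\otimes k(P)$.

\begin{prop}\label{dict}
Curves and cubic algebras:\\
(a) If $C\in H(3,g)$ is contained in $X$, then $\cA=\pi_*\cO_C$ is a cubic
algebra on $\Pone$ with $\chi(\cA)=1-g$, generated by $x,y\in H^0(\cA(1))$.\\
(b) Let $T$ be an irreducible variety and let $\cA$ be a cubic algebra on
$\Pone\times T$ generated by $u,v\in H^0(\cA(1))$. Then
$x\mapsto u$, $y\mapsto v$ embeds $\Spec\cA$ in $\Pthree\times T$ as a flat
family of curves of degree three and (constant) genus $1-\chi(\cA_t)$.
\end{prop}

\begin{pf}
(a) The map $C\to\Pone$ is affine and proper, hence finite. A local torsion
section of $\cA$ is a local section of $\cO_C$ with finite support, hence is
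zero. Thus $\cA$ is locally free, and
$\chi(\cA(n))=\chi(\cO_C(n))=3n+1-g$ gives its rank and Euler characteristic.
It is generated by $x,y$ because it is a quotient of $\pi_*\cO_X$.

(b) The generators define a closed immersion $\Spec\cA\to X\times T$. Its image
is closed in $\Pthree\times T$ because $\Spec\cA$ is proper over $T$. The
family is flat over $\Pone\times T$, hence over $T$. Each member is finite and
flat over $\Pone$, so it is a curve, and its Hilbert polynomial is
$\chi(\cA_t(n))=3n+\chi(\cA_t)$.
\end{pf}

\begin{lem}\label{fibre}
Let $A$ be a three-dimensional $k$-algebra generated by $u$ and $v$. Then $u$
and $v$ are not both scalars. If $1,u,v$ are linearly dependent, then
$1,e,e^2$ is a basis of $A$ for every nonscalar $e$ in their span.
\end{lem}

\begin{pf}
The first assertion holds because $A\neq k$. In the second, $u$ and $v$ lie in
the span of $1$ and $e$, so $A=k[e]$.
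\end{pf}

\begin{cor}\label{move}
Let $C\in H(3,g)$ be contained in $X$ and put $\cA=\pi_*\cO_C$. The pairs
$(u,v)$ which generate $\cA$ form a dense open subset $U$ of the vector space
$H^0(\cA(1))^2$. They define an irreducible family of curves $C(u,v)$ in
$H(3,g)$, with $C(x,y)=C$.
\end{cor}

\begin{pf}
By lemma \ref{fibre}, a pair generates $\cA$ exactly when $1,u,v,u^2,v^2$ span
every fibre. The locus in $\Pone\times H^0(\cA(1))^2$ where they fail to span
is closed, and so is its projection to $H^0(\cA(1))^2$. Thus $U$ is open, and
it contains $(x,y)$. Now apply proposition \ref{dict}(b) to the pullback of
$\cA$ to $\Pone\times U$ with its tautological pair of sections.
\end{pf}

\section{Specializing to Triple Lines}

We now describe the target family, and then give a criterion for a curve to
specialize into it. A form of negative degree is understood to be zero, and the
zero form vanishes everywhere.

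\begin{prop}\label{lines}
Let $p,q\in k[z,w]$ be forms of degrees $-g$ and $1-g$ with no common zero on
$\Pone$. Then the ideal
$$(x^2,\ xy,\ y^3,\ qx-py^2)$$
defines a curve $W(p,q)\in H(3,g)$. Such pairs $(p,q)$ exist exactly when
$g\leq 1$, and the curves $W(p,q)$ then form an irreducible family.
\end{prop}

\begin{pf}
The scheme $W(p,q)$ is supported on the line $\{x=y=0\}\subset X$. The quotient
of $\pi_*\cO_X$ by $(x^2,xy,y^3)$ has local basis $1,y,x,y^2$. There the
element $qx-py^2$ is killed by $x$ and $y$, and it spans the kernel of the
surjection
$$\cO(-1)\,x\oplus\cO(-2)\,y^2\longrightarrow\cO(-g-1),\qquad
x\mapsto p,\quad y^2\mapsto q .$$
Hence $\pi_*\cO_{W(p,q)}\cong\cO\oplus\cO(-1)\oplus\cO(-g-1)$ is a cubic
algebra with Euler characteristic $1-g$.

The pairs $(p,q)$ form an open subset $T$ of a vector space. It is empty if
$g>1$, contains $(0,1)$ if $g=1$, and contains $(w^{-g},z^{1-g})$ if
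$g\leq 0$. The computation above holds equally for the universal pair on
$\Pone\times T$, so proposition \ref{dict}(b) applies.
\end{pf}

\begin{defn}{\em
Let $\cA$ be a cubic algebra on $\Pone$. A pair $(u,v)\in H^0(\cA(1))^2$ is
{\it good} if $1,u,v,v^2$ span $\cA$. In particular, a good pair generates
$\cA$.
}\end{defn}

\begin{prop}\label{spec}
In the setting of corollary \ref{move}, let $(u,v)$ be a good pair. Then there
is a flat family of curves $C_t$ over $\Aone$ such that $C_t=C(t^2u,tv)$ for
$t\neq 0$ and $C_0=W(p,q)$ for some $p,q$ as in proposition \ref{lines}.
\end{prop}

\begin{pf}
If $v$ were a scalar in some fibre, then $1,u,v,v^2$ would span at most two
dimensions there. So $1$ and $v$ span a subbundle
$\cB\cong\cO\oplus\cO(-1)$ of $\cA$. The line bundle $\cA/\cB$ has Euler
characteristic $-g$, and we identify it with $\cO(-g-1)$. The images of $u$ and
$v^2$ modulo $\cB$ are then forms $p$ and $q$ of degrees $-g$ and $1-g$. They
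have no common zero because the pair is good.

Consider the Rees algebra of the filtration $\cO\subset\cB\subset\cA$, that is,
the $\cO[t]$-subalgebra
$$\cR=\cO\oplus t\cB\oplus t^2\cA\oplus t^3\cA\oplus\cdots\ \subset\ \cA[t].$$
Near any point of $\Pone$, either $1,v,u$ or $1,v,v^2$ is a basis of $\cA$.
Accordingly, $1,tv,t^2u$ or $1,tv,(tv)^2$ is a basis of $\cR$ over $\cO[t]$.
Thus $\cR$ is a cubic algebra on $\Pone\times\Aone$ generated by $t^2u$ and
$tv$. By proposition \ref{dict}(b), the assignment
$x\mapsto t^2u$, $y\mapsto tv$ defines a flat family of curves $C_t$. Since
$\cR[t^{-1}]=\cA[t,t^{-1}]$, we have $C_t=C(t^2u,tv)$ for $t\neq 0$.

The four equations of $W(p,q)$ are sent to
$$t^4u^2,\qquad t^3uv,\qquad t^3v^3,\qquad t^2(qu-pv^2).$$
Locally these all lie in
$t\cR=t\cO\oplus t^2\cB\oplus t^3\cA\oplus t^4\cA\oplus\cdots$, the last one
because $qu-pv^2$ has image $qp-pq=0$ modulo $\cB$. Hence
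$C_0\subset W(p,q)$. The two have the same Hilbert polynomial, so they are
equal.
\end{pf}

\section{The Hilbert Scheme}

In this section we show that good pairs always exist, and conclude that
$H(3,g)$ is connected.

\begin{prop}\label{good}
If $C\in H(3,g)$ is contained in $X$, then $\cA=\pi_*\cO_C$ has a good pair.
\end{prop}

\begin{pf}
Suppose first that there is a pair $(u,v)\in H^0(\cA(1))^2$ such that $1,u,v$
is a basis of some fibre of $\cA$. This is an open condition on the pair, so by
corollary \ref{move} we may assume that $(u,v)$ also generates $\cA$. Now
$1,u,v$ is a basis of every fibre outside a finite set $\Sigma\subset\Pone$.
At a point of $\Sigma$, the elements $u$ and $v$ are not both scalars, so
$v+cu$ is a scalar for at most one $c\in k$. Choose $c$ different from these
finitely many values and put $v'=v+cu$. Then $1,u,v'$ is a basis outside
$\Sigma$, while $1,v',v'^2$ is a basis at each point of $\Sigma$ by lemma
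\ref{fibre}. Thus $(u,v')$ is good.

Now suppose that there is no such pair. Then $1,x,y$ span exactly two
dimensions in every fibre, so they span a rank two subbundle $\cB\subset\cA$.
Write $\cB/\cO\cong\cO(a)$. The images of $x$ and $y$ span $\cO(a+1)$, so
$a\geq -1$, and we may choose $v\in\{x,y\}$ with nonzero image
$\bar v\in H^0(\cO(a+1))$. Multiplication induces a map of line bundles
$(\cB/\cO)^{\otimes 2}\to\cA/\cB$, which is surjective by lemma \ref{fibre}.
Hence $\cA/\cB\cong\cO(2a)$.

If $a\geq 0$, then $(\cA/\cB)(1)$ has a nonzero section. It lifts to some
$u\in H^0(\cA(1))$, because $\cB(1)$ is an extension of $\cO(a+1)$ by $\cO(1)$
and so $H^1(\cB(1))=0$. But then $1,u,v$ is a basis of the general fibre,
contrary to our assumption. Therefore $a=-1$ and $\bar v$ vanishes nowhere. By
lemma \ref{fibre}, $1,v,v^2$ is a basis of every fibre, so $(0,v)$ is good.
\end{pf}

\begin{ther}\label{main}
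The Hilbert scheme $H(3,g)$ is nonempty and connected for every $g\leq 1$, and
is empty for $g>1$.
\end{ther}

\begin{pf}
Take any curve in $H(3,g)$. A general line misses it, so its orbit under the
connected group $GL_4$ contains a curve $C\subset X$. Proposition \ref{good}
provides a good pair $(u,v)$. Corollary \ref{move} joins $C$ to $C(u,v)$ inside
$H(3,g)$, and proposition \ref{spec} joins $C(u,v)$ to some $W(p,q)$. Thus
every connected component of $H(3,g)$ meets the family of proposition
\ref{lines}, which is irreducible for $g\leq 1$ and empty for $g>1$.
\end{pf}

\begin{rmk}{\em
The argument also recovers Nollet's observation \cite[remark 3.9]{N} that, for
$g<0$, every irreducible component $V$ of $H(3,g)$ contains
$W(w^{-g},z^{1-g})$.

Choose $C\in V$ lying on no other component. The components are stable under
$GL_4$, so we may assume $C\subset X$. Then $V$ contains the irreducible family
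of all $C(u,v)$, and hence the limit $W(p,q)$ attached to any good pair
$(u,v)$. With $\cB$ as in the proof of proposition \ref{spec}, we have
$H^1(\cB(1))=0$, so every form $p'$ of degree $-g$ is the image of some
$u'\in H^0(\cA(1))$. Whenever $p'$ and $q$ have no common zero, the pair
$(u',v)$ is good, and so $W(p',q)\in V$.

Since $g<0$, the form $p$ has a zero, so $q\neq 0$. After a linear change of
$z,w$ we may assume $q(1,0)=1$, and then $W(w^{-g},q)\in V$. Rescaling $w$ and
$x$ shows that $W(w^{-g},q(z,tw))\in V$ for all $t\neq 0$. By proposition
\ref{lines}, the limit at $t=0$ is $W(w^{-g},z^{1-g})$.
}\end{rmk}

\begin{ex}{\em
The algebra $\cA=\cO[e]/(e^3)$ with generators $x=we$, $y=ze$ gives a triple
line of genus $-2$ on the quadric $xz=yw$. The pair $(x,y)$ is not good, since
$y$ vanishes in the fibre over $z=0$. The pair $u=we$, $v=ze-we^2$ is good.
The map $\cA\to\cA/\cB\cong\cO(1)$ sends $e$ to $w$ and $e^2$ to $z$, so $u$
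and $v^2=z^2e^2$ have images $p=w^2$ and $q=z^3$. The limit curve has ideal
$(x^2,xy,y^3,xz^3-y^2w^2)$.
}\end{ex}

\end{document}
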